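\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf 1}
\newcommand\ko{\Bbbk}
\newcommand\vv{\mathrm v}
\newcommand\eps{\varepsilon}
\newcommand\rev{^{\mathrm{rev}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmx}{Theorem \ref{thm:sewing} and Theorem \ref{thm:crosscap}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}
\begin{center}\Large
{\bf CORRELATORS ON NON-ORIENTABLE SURFACES IN\\[3pt]
RATIONAL AND LOGARITHMIC CONFORMAL FIELD THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
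\end{center}
\vskip 4em

\noindent{\sc Abstract}\\[4pt]
We classify the consistent systems of bulk field correlators on all compact surfaces,
orientable or not, for chiral data given by a modular finite ribbon category, which need
not be semisimple. Such a system amounts to a modular Frobenius algebra together with a
parity involution and a crosscap state subject to two constraints. We solve these
constraints for every Lagrangian bulk algebra: each involutive left-right symmetry of the
operator product admits exactly two crosscap states, which differ by a sign. This covers
all rational theories with a unique vacuum, and it yields logarithmic conformal field
theories on all non-orientable surfaces.

\newpage

\section{Introduction and main result}

A two-dimensional conformal field theory that is to be used in type I string theory, or to
describe a statistical system on a Klein bottle, must have correlators on non-orientable
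surfaces. For this it needs a symmetry that exchanges left and right movers. It also needs
a crosscap state, that is, a correlator for the M\"obius band, and this state has to be
compatible with all the ways in which a surface can be assembled from pieces. One would
like to know whether the symmetry guarantees the existence of such a state, and how much
freedom there is in choosing it.

We answer these questions for theories whose chiral data form a modular finite ribbon
category $\C$. The category may be non-semisimple, so that logarithmic theories are
included along with rational ones. The bulk fields form an object $F$ of
$\D=\C\boxtimes\C\rev$, and left and right movers are exchanged by the functor
$\tau\colon U\boxtimes V\mapsto V\boxtimes U$. Fuchs and Schweigert \cite{FS1} have shown
that consistent systems of correlators on \emph{oriented} surfaces are the same as modular
Frobenius algebra structures on $F$. By a \emph{parity} of $F$ we mean an algebra
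isomorphism $\Omega\colon\tau F\to F$ with $\Omega\circ\tau(\Omega)=\id_F$; we call it
\emph{isometric} if it preserves the counit. Our main result is

\begin{thmx}~\\[2pt]
{\rm (i)} The consistent systems of bulk field correlators on all compact surfaces with bulk
object $F$ are in bijection with triples that consist of a modular Frobenius algebra
structure on $F$, an isometric parity, and a crosscap state in the sense of Definition
{\rm\ref{def:crosscap}}.
\\[3pt]
{\rm (ii)} Let $F$ be a commutative symmetric Frobenius algebra that is Lagrangian. Then
every parity of $F$ is isometric and admits exactly two crosscap states, $\varGamma$ and
$-\varGamma$. Thus the theory extends to non-orientable surfaces if and only if $F$ has a
parity, and each parity gives exactly two extensions.
\end{thmx}

Lagrangian algebras are recalled in Section \ref{ss:ward}. Every rational theory with a
unique vacuum has a Lagrangian bulk algebra \cite[Thm.\,3.4]{KR}. So do the logarithmic
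theories that have been proposed \cite{FS2} on the basis of indecomposable pivotal module
categories \cite{SY2}. As an application, the Cardy theory of \emph{any} modular finite
ribbon category has correlators on all non-orientable surfaces, and so does its twist by
any action of $\mathbb Z_2$ on $\C$ (Corollary \ref{cor:cardy}).

\medskip

Sewing constraints for non-orientable surfaces were formulated by Fioravanti, Pradisi and
Sagnotti \cite{FPS}, and have been solved in many families of rational models, starting
with \cite{PSS}. For two-dimensional topological field theories, which is the case
$\C=\mathrm{Vect}$, part (i) is the classification of Turaev and Turner \cite{TT}; see also
\cite{AN}. For semisimple $\C$, correlators on all surfaces have been constructed with the
help of three-dimensional topological field theory, first in the Cardy case \cite{FFFS} and
then for special symmetric Frobenius algebras in $\C$ that carry a Jandl structure
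\cite{FRS,FjFRS1}. That construction starts from a boundary condition. The converse results
\cite{FjFRS2,KR}, which classify all solutions, concern oriented surfaces. As far as we
know, the existence and uniqueness statement (ii) is therefore new also for rational
theories. Beyond semisimplicity the most general construction of correlators is the one of
Woike \cite{Wo}. It starts from a special symmetric Frobenius algebra in $\C$ and again
deals with oriented surfaces.

Our approach needs neither boundary conditions nor separability, and the crosscap state is
never written down. Instead we ask of a conformal block that it obeys the Ward identities of
the whole bulk algebra: inserting a bulk field must give a result that is unchanged when the
insertion point is carried along any loop. Denote by $L(E)$ the space of such blocks on a
surface $E$. The central step, Proposition \ref{prop:glue}, shows that for Lagrangian $F$ this
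space is unchanged when two boundary circles are merged by a pair of pants. A Klein bottle
with a hole arises by such a merging in two ways, from two M\"obius bands and from an annulus.
Hence
$$
L(\text{M\"obius band})\otimes L(\text{M\"obius band})\;\cong\;L(\text{annulus})\,.
$$
The right hand side is a genus-zero quantity and is easily seen to be one-dimensional. So
the crosscap state exists and is unique up to a scalar, whose square is fixed by the Klein
bottle. Behind this argument lies a familiar idea: the conformal blocks of an extended
chiral algebra are cut out by additional Ward identities, and its representations are the
local modules \cite{Pa,KO}.

Two limitations should be stated. We treat bulk fields only, so that surfaces with free
boundaries are not covered. And for bulk algebras that are not Lagrangian, part (i) reduces
the problem to two equations but does not solve them; they can fail to have a solution
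(Remark \ref{rem:final}).

\medskip

In Section \ref{sec2} we set up conformal blocks for unoriented surfaces. Section \ref{sec3}
formulates the consistency conditions and reduces them to finitely many, which proves (i).
The Ward identities are analyzed in Section \ref{sec4}, where we prove (ii) and give
examples.


\section{Conformal blocks for unoriented surfaces}\label{sec2}

This section fixes conventions and records the results that we take from the literature.
Readers familiar with the double of a world sheet will only need the list (T1)\,--\,(T4), the
properties (Z1) and (Z2), and formula \eqref{eq:transport}. The ground field $\ko$ is
algebraically closed and of characteristic different from two.

\subsection{Surfaces}

A \emph{surface} $E\colon p\to q$ is a compact smooth two-manifold, not necessarily connected
or orientable. Its boundary circles are parametrized by $S^1\subset\mathbb C$ and are divided
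into $p$ numbered incoming and $q$ numbered outgoing ones. Diffeomorphisms respect these data
and are taken up to isotopy. Sewing the outgoing circles of $E$ to the incoming circles of
$E'$ gives $E'\circ E$. Renumberings of circles will not be displayed.

Each boundary circle determines a \emph{local orientation} of $E$ in its vicinity, namely the
one that induces the parametrized direction on an outgoing circle and the opposite direction
on an incoming one. We call $E$ \emph{oriented} if it is equipped with an orientation that
restricts to all local ones. An orientable surface need not admit such an orientation.

We use the following surfaces:
\begin{itemize}\addtolength{\itemsep}{-4pt}
\item the cylinder $I\colon1\to1$, and the \emph{reflection cylinder} $R\colon1\to1$, whose two
 parametrizations differ by $z\mapsto\bar z$;
\item the oriented pair of pants $P\colon2\to1$, a disk with two round holes centered on the
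 real axis;
\item the oriented annulus $A\colon0\to2$, and the \emph{twisted annulus}
 $A':=(I\sqcup R)\circ A$;
\item the M\"obius band $M\colon0\to1$.
\end{itemize}
The surface $P\circ A$ is a one-holed torus, while
\begin{equation}\label{eq:klein}
P\circ(M\sqcup M)\;\cong\;P\circ A'
\end{equation}
is a one-holed Klein bottle.

A \emph{pants decomposition} is a set of disjoint simple closed curves, one-sided or
two-sided, whose complement consists of three-holed spheres. We need four facts. For the
first three see \cite{Ep,Sc,Ko}. The fourth is the extension, due to Papadopoulos and Penner
\cite{PP}, of a theorem of Hatcher and Thurston \cite{HT}.
\begin{itemize}\addtolength{\itemsep}{-2pt}
\item[(T1)] Between two M\"obius bands with parametrized boundary there is exactly one
 diffeomorphism, up to isotopy.
\item[(T2)] A two-holed projective plane contains exactly two isotopy classes of one-sided
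 curves.
\item[(T3)] A one-holed Klein bottle contains exactly one isotopy class of non-separating
 two-sided curves.
\item[(T4)] On a connected surface of negative Euler characteristic, any two pants
 decompositions are related by isotopies and finitely many moves of the following kinds:
 replacing a curve inside a one-holed torus or a four-holed sphere; exchanging the two
 one-sided curves of a two-holed projective plane; and exchanging the non-separating
 two-sided curve of a one-holed Klein bottle with a pair of disjoint one-sided curves.
\end{itemize}

\subsection{Blocks from the double}

Let $\C$ be a modular finite ribbon category, that is, a finite tensor category with a ribbon
structure whose braiding is non-degenerate. Lyubashenko's construction \cite{Ly,KL} assigns
a space of conformal blocks to an oriented surface $E\colon p\to q$ and objects
$X\in\C^{\boxtimes p}$, $Y\in\C^{\boxtimes q}$. Being left exact in $Y$ and in $X^\vee$, this
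space has the form $\Hom(Z_\C(E)(X),Y)$ with a right exact functor
$$
Z_\C(E)\colon\quad\C^{\boxtimes p}\longrightarrow\C^{\boxtimes q}.
$$
The coend formula for sewing then says that $Z_\C(E'\circ E)=Z_\C(E')\circ Z_\C(E)$. Disjoint
unions go to Deligne products, and orientation preserving diffeomorphisms act by natural
isomorphisms, compatibly with both operations (compare \cite{FS1,BW}). The cylinder gives the
identity functor, $P$ the tensor product and the outgoing disk the monoidal unit, and
$\Hom(Z_\C(A),U\boxtimes V)=\Hom(\one,U\otimes V)$. At genus zero diffeomorphisms act through
the ribbon structure.

Strictly speaking, $Z_\C(E)$ depends on a \emph{polarization}, a maximal isotropic subspace of
the first real homology of the surface obtained by closing all holes of $E$. A diffeomorphism
between polarized surfaces gives an isomorphism whether or not it matches the polarizations.
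These isomorphisms compose correctly up to a fixed non-zero constant raised to a Maslov index.
Upon sewing, a polarization is enlarged by the classes of the sewing circles
\cite[Sect.\,5.7]{BK}.

Now let $E\colon p\to q$ be an arbitrary surface and $\widehat E$ its orientation double
cover, with its canonical orientation. Every boundary circle of $E$ has two preimages. The
first is the one given by the local orientation, and it inherits the parametrization. The
second receives the complex conjugate parametrization. This makes $\widehat E\colon2p\to2q$
an oriented surface. The assignment $E\mapsto\widehat E$ commutes with sewing, and
diffeomorphisms lift canonically to orientation preserving ones. With $\D:=\C\boxtimes\C\rev$,
where $\C\rev$ has the inverse braiding and twist, we put
$$
Z(E):=Z_\C(\widehat E)\colon\quad\D^{\boxtimes p}\longrightarrow\D^{\boxtimes q}.
$$

The anomaly cancels for the same reason as in the semisimple case \cite{FFFS}. Admit only
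polarizations that are invariant under the deck transformation. They exist, because the deck
transformation reverses the intersection form, so that its eigenspaces are polarizations. They
are preserved by lifted diffeomorphisms and by sewing. The Maslov index of any three of them
equals its own negative and thus vanishes. Consequently $Z(E)$ is independent of the choice
up to canonical isomorphism, and diffeomorphisms act linearly and compatibly with sewing.

For oriented $E$ the double is the disjoint union of $E$ and its mirror image. The double of
$R$ consists of two cylinders that interchange the sheets. This gives the following two
properties.
\begin{itemize}\addtolength{\itemsep}{-2pt}
\item[(Z1)] On oriented surfaces $Z$ is Lyubashenko's modular functor for $\D$, with trivial
 framing anomaly.
\item[(Z2)] $Z(R)$ is the functor $\tau\colon U\boxtimes V\mapsto V\boxtimes U$, and the
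 diffeomorphism $R\circ R\cong I$ acts as the identification $\tau^2=\mathrm{Id}$. Complex
 conjugation of $P$ and of the incoming and outgoing disks acts through the evident monoidal
 structure of $\tau$.
\end{itemize}
Note that $\tau$ reverses the braiding $c$ and the twist $\theta$ of $\D$. We abbreviate the
double braiding as $c^2_{X,Y}:=c_{Y,X}\circ c_{X,Y}$.

\subsection{Moving a field insertion}

Let $E\colon0\to q$ have only outgoing circles, so that $Z(E)$ is an object of
$\D^{\boxtimes q}$. For $X\in\D$ denote by $X_i\in\D^{\boxtimes q}$ the object with $X$ in the
$i$th factor and $\one$ in the others. Let $E_i\colon1\to q$ be obtained by sewing the second
leg of $P$ to the $i$th circle of $E$. Then
$$
Z(E_i)(X)=X_i\otimes Z(E)\,.
$$
We regard $E_i$ as $E$ with a small hole around a point $x_i$ near the $i$th circle.

For a path $\gamma$ from $x_i$ to $x_j$, put $w(\gamma)=0$ if $\gamma$ carries the local
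orientation at the $i$th circle to the one at the $j$th circle, and $w(\gamma)=1$ otherwise.
Dragging the hole along $\gamma$ gives a diffeomorphism $E_i\to E_j\circ R^{w(\gamma)}$, which
is unique up to Dehn twists around the hole. If $\theta_X=\id_X$, it therefore induces a
well-defined isomorphism
\begin{equation}\label{eq:transport}
h^\gamma_X\colon\quad X_i\otimes Z(E)\longrightarrow(\tau^{w(\gamma)}X)_j\otimes Z(E)\,.
\end{equation}
These isomorphisms depend only on the homotopy class of $\gamma$, and they compose as the
paths do. A suitably directed loop parallel to the $i$th circle gives $c^2_{X_i,Z(E)}$.


\section{Sewing constraints}\label{sec3}

We now define consistent systems and reduce their infinitely many conditions to a finite
list. We deal with orientable surfaces first and add crosscaps afterwards.

\subsection{Consistent systems}

Fix an object $F\in\D$. By a \emph{block} for $E\colon p\to q$ we mean from now on a morphism
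$Z(E)(F^{\boxtimes p})\to F^{\boxtimes q}$. Blocks $v$ for $E$ and $v'$ for $E'$ can be
\emph{sewn} to the block $v'\circ Z(E')(v)$ for $E'\circ E$.

\begin{defi}\label{def:system}
A \emph{consistent system of bulk field correlators} with bulk object $F$ assigns a block
$\vv_E$ to every surface $E$, in such a way that
\begin{align*}
&\vv_{E'}\circ Z(\phi)=\vv_E\quad\text{for every diffeomorphism }\phi\colon E\to E',\\[2pt]
&\vv_{E'\circ E}=\vv_{E'}\circ Z(E')(\vv_E)\,,\qquad
\vv_{E\sqcup E'}=\vv_E\boxtimes\vv_{E'}\,,\qquad\vv_I=\id_F\,,
\end{align*}
and that the assignment is compatible with renumbering the boundary circles.
\end{defi}

If only oriented surfaces and orientation preserving diffeomorphisms are admitted, we speak
of an \emph{oriented system}. This is the notion of \cite{FS1}. There one also sews two circles
of the same surface, which amounts to composing with two annuli that together form a cylinder.

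A commutative symmetric Frobenius algebra $(F,m,\eta,\Delta,\eps)$ in $\D$ has trivial twist.
It provides the block $\vv_A:=\Delta\circ\eta$ for the annulus, and thereby the block
$m\circ Z(P)(\vv_A)$ for the one-holed torus. The algebra is called \emph{modular} if the
latter block is invariant under the mapping class group. In view of (Z1), the main theorem of
\cite{FS1} reads as follows.

\begin{thm}[{\cite[Thm.\,4.10]{FS1}}]\label{thm:FS}
Oriented systems with bulk object $F$ are in bijection with structures of a modular Frobenius
algebra on $F$. The correlators of $P$, of the outgoing disk and of the incoming disk are $m$,
$\eta$ and $\eps$, respectively.
\end{thm}

\subsection{Orientable surfaces}

\begin{defi}
A \emph{parity} of an algebra $F$ in $\D$ is an algebra isomorphism
$\Omega\colon\tau F\to F$ with $\Omega\circ\tau(\Omega)=\id_F$. A parity of a Frobenius algebra
is \emph{isometric} if $\eps\circ\Omega=\tau(\eps)$.
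\end{defi}

Let $F$ be a modular Frobenius algebra with a parity $\Omega$, which by (Z2) is a block for
$R$. Let $E$ be an orientable surface and $o$ any orientation of the underlying manifold.
Reversing the parametrization of every circle whose local orientation disagrees with $o$ turns
$E$ into an oriented surface, from which $E$ is recovered by sewing a copy of $R$ to each of
these circles. We define $\vv_{E,o}$ by sewing the corresponding copies of $\Omega$ to the
correlator supplied by Theorem \ref{thm:FS}.

\begin{lem}\label{lem:orientable}~\\[2pt]
{\rm (i)} The blocks $\vv_{E,o}$ are compatible with all diffeomorphisms and sewings that
respect the chosen orientations.
\\[2pt]
{\rm (ii)} Assigning $\vv_{E,-o}$ to every oriented surface $(E,o)$ gives the oriented system
of the algebra $F$ with the counit $\tau(\eps)\circ\Omega^{-1}$.
\\[2pt]
{\rm (iii)} If $\Omega$ is isometric, then $\vv_E:=\vv_{E,o}$ does not depend on $o$. These
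blocks are compatible with all diffeomorphisms of orientable surfaces and with all sewings
whose result is orientable.
\end{lem}

\begin{proof}
(i) At a sewing circle whose local orientation disagrees with $o$, two copies of $R$ meet.
They cancel because $\Omega\circ\tau(\Omega)=\id_F$. The claim thus follows from the
consistency of the oriented system.
\\[2pt]
(ii) By (i) the assignment is an oriented system. By (Z2) its product, unit and counit are
$\Omega\circ\tau(m)\circ(\Omega\otimes\Omega)^{-1}=m$, $\;\Omega\circ\tau(\eta)=\eta$ and
$\tau(\eps)\circ\Omega^{-1}$. By Theorem \ref{thm:FS} these morphisms determine the system.
\\[2pt]
(iii) By (ii), reversing the orientation of a connected oriented surface does not change its
block. Sewing on copies of $R$ extends this to all connected orientable surfaces. The
remaining claims follow from (i).
\end{proof}

\subsection{Crosscap states}

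Put $Q:=Z(M)\in\D$. The double of $M$ is an annulus, so
$\Hom_\D(Q,U\boxtimes V)\cong\Hom_\C(\one,U\otimes V)$. Transport along a generator of
$\pi_1(M)$ gives, by \eqref{eq:transport}, an isomorphism
$$
h\colon\quad F\otimes Q\longrightarrow\tau F\otimes Q\,.
$$

Suppose that $\Omega$ is isometric. For a diffeomorphism $\phi$ as in \eqref{eq:klein} we
define the \emph{Klein bottle block}
\begin{equation}\label{eq:kappa}
\kappa:=m\circ Z(P)(\vv_{A'})\circ Z(\phi)\colon\quad Q\otimes Q\longrightarrow F\,.
\end{equation}
It does not depend on $\phi$. Indeed, by (T3) every mapping class of $P\circ A'$ has a
representative that preserves the pieces $A'$ and $P$, and Lemma \ref{lem:orientable}\,(iii)
applies to each of them.

\begin{defi}\label{def:crosscap}
Let $F$ be a modular Frobenius algebra with an isometric parity $\Omega$. A \emph{crosscap
state} is a morphism $\varGamma\colon Q\to F$ that satisfies
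\begin{align}
m\circ(\Omega\otimes\varGamma)\circ h&=m\circ(\id_F\otimes\varGamma)\,,\label{eq:C1}\\
m\circ(\varGamma\otimes\varGamma)&=\kappa\,.\label{eq:C2}
\end{align}
\end{defi}

The first equation is linear. It is the crosscap constraint of \cite{FPS}, and it relates
chiral blocks on a four-holed sphere. The second is quadratic and relates chiral blocks on a
two-holed torus. No further conditions are needed:

\begin{thm}\label{thm:sewing}
Consistent systems of bulk field correlators with bulk object $F$ are in bijection with
triples that consist of a modular Frobenius algebra structure on $F$, an isometric parity
$\Omega$ and a crosscap state $\varGamma$. The bijection is given by restriction to oriented
surfaces and by $\Omega=\vv_R$, $\,\varGamma=\vv_M$.
\end{thm}

\begin{proof}
Let a consistent system be given. By Theorem \ref{thm:FS} it makes $F$ a modular Frobenius
algebra. Invariance under the diffeomorphisms in (Z2) says that $\vv_R$ is an isometric parity.
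Invariance under the diffeomorphisms that define $h$ and $\kappa$ gives \eqref{eq:C1} and
\eqref{eq:C2}. Every surface can be sewn from oriented surfaces and copies of $R$ and $M$, so
the triple determines the system. It remains to construct a system from a given triple.

\smallskip\noindent
\emph{Step 1: blocks from cut systems.}
Call a finite set $C$ of disjoint simple closed curves in the interior of $E$ a \emph{cut
system} if its complement is orientable. A closed tubular neighborhood $\nu(C)$ consists of
annuli and M\"obius bands. Parametrize its boundary circles and regard them as outgoing. Then
$E$ is sewn from $\nu(C)$ and an orientable surface $E^C$. Assign the blocks of Lemma
\ref{lem:orientable}\,(iii) to $E^C$ and to the annuli. Assign $\varGamma$ to each M\"obius
band, which is unambiguous by (T1). Sewing gives a block $\vv_{E,C}$ for $E$.

Reversing the parametrization of a circle of $\partial\nu(C)$ amounts to inserting $R\circ R$.
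For a circle that bounds an annulus this has no effect, by Lemma \ref{lem:orientable}. For one
that bounds a M\"obius band it replaces $\varGamma$ by the block $\varGamma^\dagger$ that is
obtained by sewing $\Omega$ to $\varGamma$ and identifying $R\circ M$ with $M$.

We claim that $\varGamma^\dagger=\varGamma$. Both sides of \eqref{eq:C1} are blocks for the
two-holed projective plane $M_1=P\circ(I\sqcup M)$. Close its outgoing circle by a disk, and sew
one end of $A$ to its incoming circle. The result is a M\"obius band. The right hand side of
\eqref{eq:C1} turns into $\varGamma$ sewn to the block of an orientable surface diffeomorphic
to $I$. The left hand side, which contains one copy of $\Omega$, turns into $\varGamma$ sewn to
the block of an orientable surface diffeomorphic to $R$. By Lemma \ref{lem:orientable}\,(iii)
and (T1) these are $\varGamma$ and $\varGamma^\dagger$, which proves the claim. So $\vv_{E,C}$
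does not depend on the parametrization of $\partial\nu(C)$.

\smallskip\noindent
\emph{Step 2: elementary properties.}
The blocks $\vv_{E,C}$ have the following properties.
\begin{itemize}\addtolength{\itemsep}{-3pt}
\item[(a)] They depend only on the isotopy class of $C$, and a diffeomorphism
 $\phi\colon E\to E'$ takes $\vv_{E,C}$ to $\vv_{E',\phi(C)}$.
\item[(b)] They do not change when a two-sided curve is added to $C$.
\item[(c)] Let $C$ and $C'$ be cut systems on $E$ and $E'$, and let $S$ be the set of sewing
 circles in $E'\circ E$. Then sewing $\vv_{E,C}$ and $\vv_{E',C'}$ gives
 $\vv_{E'\circ E,\,C\cup C'\cup S}$.
\end{itemize}
Property (a) holds by construction, and (b) is Lemma \ref{lem:orientable}\,(iii) applied to
$E^C$. For (c), consider a circle of $S$. The prescription for $E'\circ E$ inserts there an
annulus with two outgoing circles, and it converts an outgoing circle of $E^C$ into an incoming
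one. By Lemma \ref{lem:orientable}\,(iii) the conversion is achieved by sewing on an annulus
with two incoming circles. The two annuli together form a cylinder, whose block is the identity.

\smallskip\noindent
\emph{Step 3: independence of the cut system.}
Let $C$ and $C'$ be cut systems on a connected surface $E$. Remove from $E$ enough disks,
disjoint from $C\cup C'$, to make the Euler characteristic negative. By (b) and (c) it suffices
to compare the two blocks on this smaller surface. By (b) we may discard two-sided curves that
bound a disk or a M\"obius band or are parallel to the boundary or to another curve, and we may
add further two-sided curves. So we can assume that $C$ and $C'$ are pants decompositions and,
by (T4), that they differ by a single move. By (b) and (c) it then suffices to compare the
blocks on the subsurface that supports the move. On this subsurface we are free to choose the
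parametrizations, and to choose which circles are incoming.

If the subsurface is a one-holed torus or a four-holed sphere, then the empty set is a cut
system on it, and the two blocks agree by (b).

If it is a two-holed projective plane, identify it with $M_1$. The right hand side of
\eqref{eq:C1} is the block for the core $C_1$ of $M$. By (a), the left hand side is the block
for the preimage $C_2$ of the core under the dragging diffeomorphism $M_1\to M_1\circ R$. The
complement of $C_1$ has an orientation that agrees with the local orientations at both boundary
circles of $M_1$, whereas the complement of $C_2$ has none. So $C_1$ and $C_2$ are not isotopic,
and by (T2) they are the two curves of the move. The blocks thus agree by \eqref{eq:C1}.

If it is a one-holed Klein bottle, the given pair of one-sided curves identifies it with
$P\circ(M\sqcup M)$. The block for this pair is $m\circ(\varGamma\otimes\varGamma)$, and by (T3)
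the block for the two-sided curve is $\kappa$. They agree by \eqref{eq:C2}.

\smallskip
Hence $\vv_E:=\vv_{E,C}$ is well defined. By (a) and (c) these blocks form a consistent system,
and by construction it gives back the triple from which we started.
\end{proof}


\section{Existence and uniqueness of crosscap states}\label{sec4}

Our task is now to solve \eqref{eq:C1} and \eqref{eq:C2}. The first of these equations belongs
to a family of linear conditions that make sense on every surface. We determine the solutions
for all these surfaces together.

\subsection{Ward identities of the bulk algebra}\label{ss:ward}

Let $F$ be a commutative algebra in $\D$. A left $F$-module $(W,\rho)$ is \emph{local} if
$\rho\circ c^2_{F,W}=\rho$ \cite{Pa,KO}.

\begin{defi}
A commutative algebra $F$ is \emph{Lagrangian} if $\Hom(\one,F)=\ko\,\eta$ and every local
$F$-module is a direct sum of copies of $F$.
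\end{defi}

For the equivalent description by Frobenius-Perron dimensions see \cite{SY1}. Forming modules,
and local modules, commutes with Deligne products. So $F^{\boxtimes q}$ is Lagrangian in
$\D^{\boxtimes q}$ whenever $F$ is Lagrangian in $\D$.

For the rest of the paper $F$ is a Lagrangian commutative symmetric Frobenius algebra and
$\Omega$ is a parity of $F$. We assume neither that $F$ is modular nor that $\Omega$ is
isometric. Statements about oriented surfaces do not involve $\Omega$, and they hold whether or
not a parity exists.

Let $E\colon0\to q$. For a path $\gamma$ from $x_i$ to $x_j$ put
$$
H^\gamma:=\big((\Omega^{w(\gamma)})_j\otimes\id_{Z(E)}\big)\circ h^\gamma_F\colon\quad
F_i\otimes Z(E)\longrightarrow F_j\otimes Z(E)\,,
$$
where $\Omega^0:=\id_F$ and $\Omega^1:=\Omega$. Since $\Omega\circ\tau(\Omega)=\id_F$, these
isomorphisms compose as the paths do. For a block $v\colon Z(E)\to F^{\boxtimes q}$ let
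$$
v^{(i)}\colon\quad F_i\otimes Z(E)\longrightarrow F^{\boxtimes q}
$$
be $\id_{F_i}\otimes v$ followed by the product in the $i$th factor. This is the block for
$E_i$ that is obtained by sewing $m$ to $v$. It describes the insertion of a bulk field at $x_i$.

\begin{defi}
The block $v$ is \emph{flat} if $v^{(j)}\circ H^\gamma=v^{(i)}$ for all $i,j$ and all paths
$\gamma$ from $x_i$ to $x_j$. We denote the space of flat blocks by $L(E)$.
\end{defi}

Several properties are immediate from the definition. Diffeomorphisms take flat blocks to flat
blocks, and
\begin{equation}\label{eq:Lunion}
L(E\sqcup E')=L(E)\otimes_\ko L(E')\,.
\end{equation}
Flatness needs to be checked only for a generating set of paths. Loops parallel to a boundary
circle impose no condition, because $F$ is commutative. Finally, $L(M)$ is precisely the space
of solutions of \eqref{eq:C1}.

Flat blocks can be described through a single module. Write $B:=F^{\boxtimes q}$ and $Y:=Z(E)$,
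and let $\iota_i\colon F_i\otimes Y\to B\otimes Y$ be given by the units in the other factors.
Let $W(E)$ be the quotient of the free $B$-module $B\otimes Y$ by the submodule that is
generated by the images of all the morphisms
\begin{equation}\label{eq:relations}
\iota_j\circ H^\gamma-\iota_i\,.
\end{equation}
A block $Y\to B$ is flat if and only if its extension to a module morphism $B\otimes Y\to B$
vanishes on these images. Thus $L(E)=\Hom_B(W(E),B)$.

\begin{lem}\label{lem:local}
The evaluation morphism $W(E)\to B\otimes_\ko L(E)^*$ is an isomorphism of $B$-modules.
\end{lem}

\begin{proof}
Let $\pi\colon B\otimes Y\to W(E)$ be the projection and $\rho$ the action of $B$ on $W(E)$.
The double braiding $c^2_{B,Y}$ is the product of the double braidings in the $q$ factors. So
the relations \eqref{eq:relations} for the loops parallel to the boundary circles, together with
the $B$-linearity of $\pi$, give $\pi\circ c^2_{B,Y}=\pi$. Now
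$$
c^2_{B,B\otimes Y}=(c_{B,B}\otimes\id_Y)\circ(\id_B\otimes c^2_{B,Y})\circ(c_{B,B}\otimes\id_Y)\,.
$$
The morphism $\rho\circ(\id_B\otimes\pi)=\pi\circ(m_B\otimes\id_Y)$ is unchanged by
pre-composition with each of the three factors on the right. For the outer two this is the
commutativity of $B$, and for the middle one it is the identity just obtained. By naturality of
the braiding,
$$
\rho\circ c^2_{B,W(E)}\circ(\id_B\otimes\pi)=\rho\circ(\id_B\otimes\pi)\,.
$$
Since $\id_B\otimes\pi$ is an epimorphism, $W(E)$ is local. It is therefore a direct sum of
copies of $B$. As $\Hom_B(B,B)=\Hom(\one,B)=\ko$, the multiplicity space is dual to
$\Hom_B(W(E),B)=L(E)$.
\end{proof}

\subsection{Merging two boundary circles}

The following result makes no reference to orientability.

\begin{prop}\label{prop:glue}
For every surface $E\colon0\to2$, sewing with the product is an isomorphism
$$
L(E)\xrightarrow{\;\cong\;}L(P\circ E)\,,\qquad u\longmapsto m\circ Z(P)(u)\,.
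$$
\end{prop}

\begin{proof}
The functor $T:=Z(P)\colon\D\boxtimes\D\to\D$ is the tensor product. It is exact, and the
braiding makes it monoidal. With $B=F\boxtimes F$, the object $T(B)=F\otimes F$ is thus an
algebra. Since $F$ is commutative, $m\colon T(B)\to F$ is an algebra morphism, by which we regard
$F$ as a $T(B)$-module. Put $Y=Z(E)$. Then $T(B\otimes Y)\cong T(B)\otimes T(Y)$ is a free
$T(B)$-module. So the blocks $v\colon T(Y)\to F$ for $P\circ E$ correspond bijectively to the
module morphisms
$$
\widehat v\colon\quad T(B\otimes Y)\longrightarrow F\,.
$$

Let $x$ be the base point near the outgoing circle of $P\circ E$. Join $x$ to $x_1$ and $x_2$ by
paths $\delta_1$ and $\delta_2$ through $P$. Dragging the hole along $\delta_i$ gives an
isomorphism $D_i\colon F\otimes T(Y)\to T(F_i\otimes Y)$. We choose the paths such that $D_i$ is
the isomorphism given by the monoidal structure of $T$, which is an associator for $i=1$ and
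involves one braiding for $i=2$. Then
\begin{equation}\label{eq:restrict}
\widehat v\circ T(\iota_i)\circ D_i=v^{(1)}\qquad\text{for }i=1,2\,,
\end{equation}
where $v^{(1)}=m\circ(\id_F\otimes v)$.

The surface $P\circ E$ retracts onto $E\cup\delta_1\cup\delta_2$. Its fundamental group at $x$ is
therefore generated by the loops that run along $\delta_i$, then along a path $\gamma$ in $E$ from
$x_i$ to $x_j$, and back along $\delta_j$. The transport isomorphism of such a loop is
$D_j^{-1}\circ T(H^\gamma)\circ D_i$. By \eqref{eq:restrict}, $v$ is thus flat if and only if
$$
\widehat v\circ T(\iota_j\circ H^\gamma-\iota_i)=0\qquad\text{for all paths }\gamma\text{ in }E\,.
$$
Since $T$ is exact and monoidal, this says that $\widehat v$ factors through the quotient module
$T(W(E))$. With Lemma \ref{lem:local} we obtain
$$
L(P\circ E)=\Hom_{T(B)}\big(T(W(E)),F\big)\cong L(E)\otimes_\ko\Hom_{T(B)}(T(B),F)\,.
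$$
The last factor is $\Hom(\one,F)$, so it is one-dimensional and spanned by $m$. The element
$u\otimes m$ corresponds to the block $m\circ T(u)$.
\end{proof}

The only computation that remains to be done is at genus zero.

\begin{lem}\label{lem:annulus}
The space $L(A)$ is one-dimensional and spanned by $\vv_A=\Delta\circ\eta$. The space $L(A')$ is
one-dimensional and spanned by the block obtained by sewing $\Omega$ to the second circle of
$\vv_A$.
\end{lem}

\begin{proof}
A block for $A$ is a morphism $u\colon\one\to F\otimes F$. Up to loops parallel to the boundary
there is only one path $\gamma$ from $x_1$ to $x_2$. The blocks for the three-holed sphere $A_1$
form the space $\Hom(F,F\otimes F)$. In this space $u^{(1)}$ and $u^{(2)}\circ H^\gamma$ are
obtained by multiplying the extra leg into the first and into the second output of $u$,
respectively. Using the commutativity of $F$ to remove a braiding, flatness becomes
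\begin{equation}\label{eq:casimir}
(m\otimes\id_F)\circ(\id_F\otimes u)=(\id_F\otimes m)\circ(u\otimes\id_F)\,.
\end{equation}
By the Frobenius property $\Delta\circ\eta$ is a non-zero solution. Conversely, composing
\eqref{eq:casimir} with $\eps\otimes\id_F$ gives
$$
\big((\eps\circ m)\otimes\id_F\big)\circ(\id_F\otimes u)=m\circ(z\otimes\id_F)
\qquad\text{with}\quad z:=(\eps\otimes\id_F)\circ u\in\Hom(\one,F)\,.
$$
Since the pairing $\eps\circ m$ is non-degenerate, $z$ determines $u$. Hence $\dim L(A)=1$.

Sewing $\Omega$ to the $i$th circle is a bijection on blocks, for any $E\colon0\to q$. Denote it by
$v\mapsto v'$. Because $\Omega$ is an involutive algebra isomorphism, (Z2) shows that $v'^{(i)}$
arises from $v^{(i)}$ by sewing $\Omega$ both to the $i$th circle and to the hole. The local
orientation at the $i$th circle is reversed, which changes $w(\gamma)$ once for every end of
$\gamma$ at $x_i$. This accounts precisely for the extra copy of $\Omega$ at the hole. So $v'$ is
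flat if and only if $v$ is, and the claim for $A'$ follows.
\end{proof}

As a first consequence, Theorem \ref{thm:FS} and Lemma \ref{lem:orientable} apply to $F$. For
semisimple categories the next statement is due to Kong and Runkel \cite{KR}, and for the bulk
algebras of special symmetric Frobenius algebras in $\C$ it is due to Woike \cite{Wo}.

\begin{lem}\label{lem:modular}
The algebra $F$ is modular.
\end{lem}

\begin{proof}
By Proposition \ref{prop:glue} and Lemma \ref{lem:annulus}, $L(P\circ A)$ is the line spanned by
$m\circ Z(P)(\vv_A)$. The mapping class group of the one-holed torus acts on this line by a
character. The Dehn twist along the core of $A$ acts trivially, since $\theta_F=\id_F$. The
conjugates of this twist generate the group, so the character is trivial.
\end{proof}

\subsection{The crosscap}

We now compare the two descriptions \eqref{eq:klein} of the one-holed Klein bottle. Fix a
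diffeomorphism $\phi$ between them. By \eqref{eq:Lunion} and Proposition \ref{prop:glue} we have
isomorphisms
\begin{equation}\label{eq:chain}
L(M)\otimes_\ko L(M)\;\cong\;L\big(P\circ(M\sqcup M)\big)\;\cong\;L(P\circ A')\;\cong\;L(A')\,.
\end{equation}
The first of them takes $\varGamma\otimes\varGamma'$ to $m\circ(\varGamma\otimes\varGamma')$.
Together with Lemma \ref{lem:annulus} this gives the following result.

\begin{prop}\label{prop:line}
The space $L(M)$ of solutions of the crosscap constraint \eqref{eq:C1} is one-dimensional. For
every non-zero $\varGamma\in L(M)$, the block $m\circ(\varGamma\otimes\varGamma)$ spans the
one-dimensional space $L(P\circ(M\sqcup M))$.
\end{prop}

In a rational theory $\eps\circ\eta$ is non-zero, which forces every parity to be isometric. In a
logarithmic theory this argument is not available, and one might expect a sign as an obstruction.
The Klein bottle rules this out.

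\begin{prop}\label{prop:isometric}
The parity $\Omega$ is isometric.
\end{prop}

\begin{proof}
Since $F\cong F^\vee$, the space $\Hom(F,\one)$ is one-dimensional. So
$\tau(\eps)\circ\Omega^{-1}=s\,\eps$ for some $s\in\ko^\times$. Let $o$ be the orientation of $A'$
that extends the one of $A$. Rescaling the counit by $s$ rescales $\Delta\circ\eta$ by $s^{-1}$. By
Lemma \ref{lem:orientable}\,(i) and (ii) we therefore have
\begin{equation}\label{eq:sign}
\vv_{A',-o}=s^{-1}\,\vv_{A',o}\,.
\end{equation}

Let $\beta$ be the diffeomorphism of $P\circ(M\sqcup M)$ that exchanges the two M\"obius bands by
a half twist of $P$. Then $Z(\beta)=c_{Q,Q}$, and
$$
m\circ(\varGamma\otimes\varGamma)\circ c_{Q,Q}=m\circ c_{F,F}\circ(\varGamma\otimes\varGamma)
=m\circ(\varGamma\otimes\varGamma)\,.
$$
By Proposition \ref{prop:line}, $\beta$ acts trivially on the line of flat blocks.

We now compute this action in the description $P\circ A'$, where the line is spanned by
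$m\circ Z(P)(\vv_{A',o})$. By (T3) we can assume that $\phi\circ\beta\circ\phi^{-1}$ preserves $P$
and $A'$. It preserves the orientation of $P$, because it fixes the outgoing circle. Suppose that
it preserved each of the two sewing circles. It would then be a product of Dehn twists, and would
act on the first real homology with determinant $1$. But $\beta$ exchanges the cores of the two
M\"obius bands, which form a basis of the homology, so its determinant is $-1$.

Hence the two sewing circles are exchanged. On $P$ the diffeomorphism fixes the block $m$, by
commutativity and $\theta_F=\id_F$. On $A'$ it exchanges the two local orientations, and thus takes
$\vv_{A',o}$ to $\vv_{A',-o}$. By \eqref{eq:sign} the line of flat blocks is multiplied by $s^{-1}$.
So $s=1$.
\end{proof}

This completes the ingredients for the second part of the main result.

\begin{thm}\label{thm:crosscap}
Let $\C$ be a modular finite ribbon category and $F$ a Lagrangian commutative symmetric Frobenius
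algebra in $\C\boxtimes\C\rev$. Then every parity of $F$ is isometric and admits exactly two
crosscap states, $\varGamma$ and $-\varGamma$. Consequently, the oriented system of $F$ extends to a
consistent system on all surfaces if and only if $F$ has a parity, and the extensions correspond
two-to-one to the parities.
\end{thm}

\begin{proof}
By Lemma \ref{lem:modular} and Proposition \ref{prop:isometric}, Definition \ref{def:crosscap}
applies to $F$ and to any parity $\Omega$. By Proposition \ref{prop:line} the solutions of
\eqref{eq:C1} are the multiples $t\,\varGamma_0$ of a non-zero morphism $\varGamma_0$. Under
\eqref{eq:chain} the block $\kappa$ corresponds to the generator $\vv_{A'}$ of $L(A')$. Hence
$\kappa=a\cdot m\circ(\varGamma_0\otimes\varGamma_0)$ for some $a\in\ko^\times$, and \eqref{eq:C2}
becomes $t^2=a$. This equation has exactly two solutions. The last statement follows from Theorem
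\ref{thm:sewing}.
\end{proof}

The resulting correlators can be characterized without cutting the surface.

\begin{cor}
For the systems of Theorem {\rm\ref{thm:crosscap}} and any connected surface $E\colon0\to1$, the
correlator $\vv_E$ is non-zero and spans $L(E)$.
\end{cor}

\begin{proof}
This holds for the disk because $\Hom(\one,F)=\ko\,\eta$. It holds for the one-holed torus and the
M\"obius band by the preceding results. Every other $E$ is obtained from these by repeatedly forming
$P\circ(E'\sqcup E'')$, to which \eqref{eq:Lunion} and Proposition \ref{prop:glue} apply.
\end{proof}

Finally we exhibit parities for arbitrary $\C$. For a ribbon autoequivalence $\omega$ of $\C$, let
$F_\omega\in\D$ be the object determined by
$$
\Hom_\D(U\boxtimes V,F_\omega)=\Hom_\C(U\otimes\omega V,\one)\,.
$$
It is an algebra. The product of two pairings $f$ and $f'$ is the pairing between $U\otimes U'$ and
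$\omega V\otimes\omega V'$ whose diagram consists of two caps, labeled $f$ and $f'$, that cross once.
For $\omega=\mathrm{Id}$ this is the bulk algebra of the Cardy case, that is, the image of $\one$ under
the right adjoint of the forgetful functor from the Drinfeld center $\mathcal Z(\C)\simeq\D$ to $\C$.
It is a commutative symmetric Frobenius algebra \cite[Thm.\,6.1]{Sh}, and it is Lagrangian \cite{SY1}.
The same then holds for $F_\omega$, which is its image under the ribbon autoequivalence
$\mathrm{Id}\boxtimes\omega^{-1}$ of $\D$.

\begin{cor}\label{cor:cardy}
Let $\mathbb Z_2$ act on a modular finite ribbon category $\C$ by a ribbon autoequivalence $\omega$.
Then $F_\omega$ is the bulk object of a consistent system of correlators on all compact surfaces. In
particular this holds for the bulk algebra of the Cardy case.
\end{cor}

\begin{proof}
The action consists of a monoidal isomorphism $\xi\colon\omega^2\Rightarrow\mathrm{Id}$ with
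$\omega(\xi_U)=\xi_{\omega U}$. For a pairing $g\colon X\otimes Y\to\one$, let
$r(g)\colon Y\otimes X\to\one$ be its rotation by means of the pivotal structure, so that $r(r(g))=g$.
For $f\colon U\otimes\omega V\to\one$ put
$$
\Theta(f):=r\big(\omega(f)\circ(\id_{\omega U}\otimes\xi_V^{-1})\big)\colon\quad
V\otimes\omega U\longrightarrow\one\,.
$$
This is natural in $U$ and $V$, and so defines a morphism $\Omega\colon\tau F_\omega\to F_\omega$.
Rotation takes two crossing caps to two crossing caps, with the same cap on top. Moreover $\omega$ is
braided and $\xi$ is monoidal. Hence $\Theta$ respects products and the unit. Finally, the condition on
$\xi$ and its naturality give
$$
\Theta(\Theta(f))=\omega^2(f)\circ\xi^{-1}_{U\otimes\omega V}=f\,.
$$
So $\Omega$ is a parity, and Theorem \ref{thm:crosscap} applies.
\end{proof}

\begin{rem}\label{rem:final}~\\[2pt]
(i) The two systems that belong to one parity differ on a surface $E\colon p\to q$ by the factor
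$(-1)^{\chi(E)+p+q}$, which counts crosscaps modulo two. In string theory this is the choice of the
overall sign of the orientifold charge.
\\[3pt]
(ii) Suppose that $\tau F\cong F$ as algebras and that the automorphism group of $F$ is finite of odd
order. Then a parity exists automatically. The algebra isomorphisms $F\to F$ and $\tau F\to F$ together
form a group of twice that order, and any element of order two in it is a parity.
\\[3pt]
(iii) Both conclusions of Theorem \ref{thm:crosscap} can fail if $F$ is not Lagrangian. Take
$\C=\mathrm{Vect}$ and $F=\ko[x]/(x^2)$ with $\eps(1)=0$ and $\eps(x)=1$. The parity $x\mapsto-x$ is not
isometric. The parity $\id_F$ is isometric, but it has $\kappa=2x$, which is not a square in $F$.
\\[3pt]
(iv) By \cite{SY2} the Lagrangian algebras in $\D$ correspond to the indecomposable exact $\C$-module
categories, and such an algebra is symmetric Frobenius precisely if the module category is pivotal and
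unimodular. Theorem \ref{thm:crosscap} applies to all of these. In particular it does not require the
module category to come from a separable algebra in $\C$, as the constructions in \cite{FRS,Wo} do.
\end{rem}

\newpage

\end{document}
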